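\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\arcs}{\mathsf{arcs}}

\title[Quivers of arbitrary higher-dimensional triangulations]{Quivers of arbitrary higher-dimensional triangulations and their mutation}
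\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of a $2d$-dimensional cyclic polytope has a quiver whose vertices are its internal $d$-simplices. Williams described these quivers, and their mutation, for triangulations with no interior $(d+1)$-simplices. We remove this hypothesis. Once frozen vertices are added, the arrows of the quiver of any set of internal $d$-simplices fall into canonical cycles. Our first result is that the set comes from a triangulation if and only if all of these cycles have length $2d+1$. Our second is that the quiver, with the types of its arrows, determines the triangulation up to rotation, and that for every $d\geqslant 2$ this fails without the types. Our third is a mutation rule which computes every bistellar flip of every triangulation and is Fomin--Zelevinsky mutation for $d=1$. As an application, every triangulation of $C(m,4)$ has at least $m-5$ bistellar flips, and this bound is attained.
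\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the quiver attached to a triangulation of an even-dimensional cyclic polytope. We determine which quivers occur, what they remember about the triangulation, and how they change under bistellar flips.

The model for these results is the convex polygon. Triangulations of an $(n+3)$-gon index the clusters of the cluster algebra of type $A_n$ \cite{fz1,fz2}, and each has a quiver with one vertex for each diagonal. These quivers have been classified \cite{bv}. Each determines its triangulation up to rotation, by a theorem of Torkildsen \cite{tork}, and flipping a diagonal acts on the quiver by Fomin--Zelevinsky mutation.

Oppermann and Thomas \cite{ot} found a counterpart of this picture in higher Auslander--Reiten theory. They showed that triangulations of the cyclic polytope $C(n+2d+1,2d)$ correspond to cluster-tilting objects in a higher-dimensional cluster category. Diagonals are replaced by internal $d$-simplices, or \emph{$d$-arcs}, and flips of diagonals by bistellar flips.

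The resulting quivers $Q(\cT)$ were studied by Williams \cite{w}. A $(d+1)$-simplex of a triangulation is \emph{interior} if all of its facets are $d$-arcs. His first theorem says that $\cT$ has no interior $(d+1)$-simplex exactly when $Q(\cT)$ is acyclic, and that $Q(\cT)$ is then one of the \emph{cut quivers} of Iyama and Oppermann \cite{io}. His second says which $d$-arcs can be flipped, in terms of \emph{retrograde paths} in $Q(\cT)$. From it he derives a mutation rule for cut quivers, extending the rule of \cite{io} for sinks and sources. He also names a general rule for quiver mutation as one of the things that a higher cluster algebra would need. As far as we know, neither the description nor the rule has been extended to triangulations with interior $(d+1)$-simplices. We extend both.

Picture a $d$-arc as $d+1$ points on a circle, so that an arrow moves one point forwards. To any set $\cA$ of $d$-arcs we attach a quiver $\hQ(\cA)$, which has certain boundary $d$-simplices as additional frozen vertices. After each arrow, follow the arrow which moves the next point round the circle. This divides the arrows into \emph{prograde cycles}, and these always have length at least $2d+1$.

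\begin{customthm}{A}[Theorem~\ref{thm:main}]\label{thm:A}
A set $\cA$ of $d$-arcs of $C(n+2d+1,2d)$ is the set of $d$-arcs of a triangulation if and only if every prograde cycle of $\hQ(\cA)$ has length $2d+1$. In this case the prograde cycles are in bijection with the $2d$-simplices of the triangulation.
\end{customthm}

Thus the quivers $Q(\cT)$ are precisely the unfrozen parts of the quivers satisfying this condition. The cut quivers are the acyclic ones, and in general the interior $(d+1)$-simplices are in bijection with oriented cycles of a particular shape (Proposition~\ref{prop:polygons}).

The substance of Theorem~\ref{thm:A} is that the condition is sufficient, although it assumes nothing about the size of $\cA$ or about how its members intersect. We rephrase it as an exact cover condition on $2d$-simplices, whose necessity is already in the proof of \cite[Lemma~2.10]{ot}. Thomas \cite{thomas} gave an exact cover criterion for triangulations of $C(m,2d)$ with of the order of $m^{2d}$ conditions; ours has fewer than $m^{d+1}$. For $d=1$ the prograde cycles are the pseudolines which Pilaud and Pocchiola \cite{pp} associate with triangles.

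The \emph{type} of an arrow records which of the $d+1$ points it moves. We retain only the cyclic order of the types at each vertex, and call the result a \emph{typed quiver}.

\begin{customthm}{B}[Theorem~\ref{thm:rigid} and Proposition~\ref{prop:untyped}]\label{thm:B}
Let $\cT$ and $\cT'$ be triangulations of $C(n+2d+1,2d)$. Every isomorphism of typed quivers $Q(\cT)\to Q(\cT')$ is induced by a rotation taking $\cT$ to $\cT'$. For every $d\geqslant 2$ there are triangulations, not related by a rotation, whose quivers are isomorphic once the types are forgotten.
\end{customthm}

For $d=1$ the types can be read off from the quiver, and we recover Torkildsen's theorem. Our third result is the mutation rule. Each unfrozen vertex $A$ lies on $d+1$ prograde cycles, and each of these has an arrow opposite $A$. The \emph{mutation} $\mu_A$ deletes $A$, composes the arrows of equal type at $A$, and subdivides the $d+1$ opposite arrows at one new vertex.

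\begin{customthm}{C}[Theorem~\ref{thm:mutation}]\label{thm:C}
Let $A$ be a $d$-arc of a triangulation $\cT$ of $C(n+2d+1,2d)$. Then $\mu_A\hQ(\cT)$ is the quiver of a triangulation, with the same frozen vertices, if and only if $A$ can be flipped. In this case it is the quiver of the flipped triangulation.
\end{customthm}

Types are needed here too: for $d=2$, no mutation rule can depend only on the untyped quiver $Q(\cT)$ and its retrograde paths (Example~\ref{ex:norule}). As an application, we show that every triangulation of $C(n+5,4)$ has at least $n$ bistellar flips, which is sharp (Corollary~\ref{cor:flips}). We do not know whether the same bound holds for $d\geqslant 3$, and we do not address exchange relations.

Section~\ref{sec:back} collects the results that we quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:quivers}, Theorem~\ref{thm:B} in Section~\ref{sec:recover}, and Theorem~\ref{thm:C} in Section~\ref{sec:mut}.

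\section{Background}\label{sec:back}

\subsection{Conventions}

Throughout, $d,n\geqslant 1$ and $m=n+2d+1$. We label the vertices of $C(m,2d)$ by $\Z_m$ and place them on a circle. When we list a subset as $x_0<\dots<x_k$, we have chosen integer representatives with $x_k<x_0+m$, and we extend the indices by $x_{i+k+1}=x_i+m$. The open intervals $(x_i,x_{i+1})$ are the \emph{gaps} of the subset, and $x_{i+1}-x_i$ is the \emph{length} of the gap. A subset is \emph{separated} if it has no gap of length one. An \emph{edge} of the circle is a half-integer $p$ modulo $m$, and its \emph{ends} are $p\pm\frac12$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X\cup x$ and $X\setminus x$. Statements of \cite{w} are numbered as in its first arXiv version.

\subsection{Triangulations of cyclic polytopes}

The cyclic polytope $C(m,2d)$ is the convex hull of $m$ points on the curve $t\mapsto(t,t^2,\dots,t^{2d})$. We regard a triangulation as a family of $(2d+1)$-subsets of $\Z_m$. A \emph{$d$-arc} is a separated $(d+1)$-subset. The other $(d+1)$-subsets lie in the boundary, and so are faces of every triangulation \cite[Lemma~2.1]{ot}. We write $\arcs(\cT)$ for the set of $d$-arcs which are faces of $\cT$.

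Two $(d+1)$-subsets \emph{intertwine} if they are disjoint and alternate round the circle. Any $2d+2$ vertices split uniquely into two intertwining $d$-arcs, and these are the two sides of their affine dependency \cite[Lemma~2.7]{ot}.

\begin{theorem}[{\cite[Theorems~2.3 and~2.4, Lemmas~2.10 and~2.15]{ot}}]\label{thm:ot}
The map $\cT\mapsto\arcs(\cT)$ is a bijection from triangulations of $C(m,2d)$ to sets of $\binom{n+d-1}{d}$ pairwise non-intertwining $d$-arcs. Every triangulation $\cT$ has $\binom{n+d}{d}$ simplices of dimension $2d$. A set of between $d+1$ and $2d+1$ vertices is a face of $\cT$ if and only if all the $d$-arcs it contains lie in $\arcs(\cT)$.
\end{theorem}

In particular, rotations and reflections of $\Z_m$ act on triangulations. The \emph{fan} at a vertex is the triangulation obtained by coning from that vertex over the facets which do not contain it.

Suppose that $A$ and $B$ intertwine and that $\cT$ contains the simplices $(A\cup B)\setminus b$ for all $b\in B$. Replacing them by the simplices $(A\cup B)\setminus a$ for $a\in A$ is the \emph{bistellar flip} at $A$, and $A$ is then called \emph{mutable}. The flip replaces $A$ by $B$ and changes no other $d$-arc \cite[Theorem~4.1]{ot}. Any two triangulations of $C(m,2d)$ are connected by bistellar flips \cite{rambau}.

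\subsection{The quiver of a triangulation}

By \cite[Corollary~3.4]{w}, the quiver $Q(\cT)$ can be described as follows. Its vertex set is $\arcs(\cT)$. There is an arrow $F\cup x\to F\cup y$ when $x<y$ lie in the same gap of the $d$-subset $F$ and no $F\cup w$ with $x<w<y$ belongs to $\arcs(\cT)$. We say that this arrow $\alpha$ \emph{moves} $x$ to $y$ and has \emph{length} $\ell(\alpha)=y-x$.

In \cite{w} the type of an arrow is the index of the element which it moves. This depends on where the circle is cut, so we use the following notion.

\begin{definition}\label{def:typed}
A \emph{typed quiver} is a quiver, some of whose vertices may be frozen, in which each unfrozen vertex has $d+1$ cyclically ordered \emph{slots}. Each end of an arrow at an unfrozen vertex is placed in a slot, with at most one incoming and one outgoing arrow in each slot. An isomorphism of typed quivers includes, for each unfrozen vertex, a bijection of slots respecting the cyclic order and the placing of the arrows.

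A typed quiver is \emph{complete} if every slot and every frozen vertex has exactly one incoming and one outgoing arrow. A path is \emph{straight} if its intermediate vertices are unfrozen and it enters and leaves each of them by the same slot.
\end{definition}

The slots of a vertex $A$ of $Q(\cT)$ are the elements of $A$. An arrow moving $x$ to $y$ leaves by the slot $x$ and enters by the slot $y$. Lengths are not part of the data of a typed quiver.

We need slices only in Proposition~\ref{prop:untyped}. Let $L$ be the set of integer sequences $(a_i)_{i\in\Z}$ with $a_{i+1}\geqslant a_i+2$ and $a_{i+d+1}=a_i+m$, ordered entrywise. We view the Hasse diagram of $L$ as a quiver, whose arrows increase one of $a_0,\dots,a_d$ by one. A \emph{slice} \cite{io} is a convex subset of $L$ which contains exactly one element of each orbit of the map adding $1$ to all entries. Reducing the elements of a slice modulo $m$ gives the $d$-arcs of a triangulation \cite[Proposition~3.7]{w}. Finally, $Q(\cT)$ is a cut quiver if and only if it is acyclic, and this happens if and only if $\cT$ has no interior $(d+1)$-simplices \cite[Theorem~3.9]{w}.

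\section{Quivers of arbitrary triangulations}\label{sec:quivers}

In this section we prove Theorem~\ref{thm:A}. We first translate the condition on prograde cycles into an exact cover condition. We then show that this survives the contraction of an edge of the circle, which allows an induction on $m$.

\subsection{The ice quiver}

Let $F$ be a separated $d$-subset and $(f,f')$ a gap of $F$ of length at least three. The sequence of sets $F\cup x$ for $x=f+1,\dots,f'-1$ is a \emph{line} with \emph{fixed part} $F$. Call a $(d+1)$-subset \emph{frozen} if it contains exactly one pair of consecutive vertices. The first and last members of a line are frozen, and the others are $d$-arcs. A $d$-arc $A$ lies on $d+1$ lines, with fixed parts $A\setminus a$ for $a\in A$. A frozen set with consecutive pair $\{v,v+1\}$ begins exactly one line, along which $v+1$ moves, and ends exactly one line, along which $v$ moves.

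\begin{definition}
Let $\cA$ be any set of $d$-arcs. The \emph{ice quiver} $\hQ(\cA)$ has as vertices the elements of $\cA$ and all the frozen sets. On each line there is an arrow from each vertex to the next vertex on that line. Slots and lengths are defined as for $Q(\cT)$, and we put $\hQ(\cT)=\hQ(\arcs(\cT))$.
\end{definition}

This is a complete typed quiver, and its maximal straight paths are the lines. Deleting the frozen vertices from $\hQ(\cT)$ leaves $Q(\cT)$.

\begin{definition}
In a complete typed quiver, the \emph{prograde successor} of an arrow which enters a slot is the arrow which leaves the next slot of the same vertex. The prograde successor of an arrow which enters a frozen vertex is the arrow which leaves that vertex. This defines a permutation of the arrows, whose orbits are the \emph{prograde cycles}.
\end{definition}

In $\hQ(\cA)$, the successor of an arrow moving $x$ to $y$ always moves the element after $y$, whether or not the head is frozen.

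A \emph{segment} is the part of a line between two of its members. Let $T=\{t_0<\dots<t_{2d}\}$ be any $(2d+1)$-subset. Its $j$th segment, for $j$ modulo $2d+1$, goes from $F_j\cup t_j$ to $F_j\cup t_{j+1}$, where
\[
F_j=\{t_{j+2},t_{j+4},\dots,t_{j+2d}\}.
\]
The head of the $j$th segment is the tail of the $(j+2)$nd, which moves the next element. So the $2d+1$ segments of $T$ form a single closed path. We call the sets $F_j\cup t_j$ the \emph{alternating faces} of $T$. The set $T$ has one vertex in each gap of $F_j\cup t_j$, except that it \emph{misses} the gap $(t_{j-1},t_j)$.

\begin{lemma}\label{lem:length}
Every prograde cycle of $\hQ(\cA)$ has length at least $2d+1$. A prograde cycle of length $2d+1$ consists of the segments of a $(2d+1)$-subset.
\end{lemma}

\begin{proof}
Index the arrows of the cycle periodically by $\Z$, with period $l$. There is an increasing sequence of integers $(y_k)$ such that the $k$th arrow has tail $\{y_k<\dots<y_{k+d}\}$ and moves $y_k$ to $y_{k+d+1}-m$. Thus
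\begin{equation}\label{eq:y}
y_k<y_{k+d+1}-m<y_{k+1},
\end{equation}
and $y_{k+l}=y_k+cm$ for some positive integer $c$. Applying each of the inequalities $y_{k+d}<y_k+m<y_{k+d+1}$ repeatedly, $l$ times, gives $dc<l<(d+1)c$. Hence $c\geqslant2$ and $l\geqslant 2d+1$.

If $l=2d+1$, then $c=2$. Put $t_{2k}=y_k$ and $t_{2k+1}=y_{k+d+1}-m$. This sequence increases by \eqref{eq:y} and satisfies $t_{j+2d+1}=t_j+m$. The $k$th arrow is the $2k$th segment of $\{t_0,\dots,t_{2d}\}$.
\end{proof}

\subsection{Tilings}

A \emph{step} is a segment between neighbouring members of a line. We write it as $(F,p)$, where $F$ is the fixed part and $p$ is the edge crossed by the moving element. So $(F,p)$ is a step exactly when $F$ is a separated $d$-subset containing neither end of $p$. There are $\binom{m-d-1}{d}=\binom{n+d}{d}$ steps at each edge.

A $(2d+1)$-subset $T$ \emph{covers} the steps which lie in its segments. It covers exactly one step at each edge $p$: if we list $T$ as $t_0<\dots<t_{2d}$ starting from $p$, then this step is $(\{t_1,t_3,\dots,t_{2d-1}\},p)$.

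\begin{definition}
A \emph{tiling} of $\Z_m$ is a family $\cS$ of $(2d+1)$-subsets such that every step is covered by exactly one member. We write $\cA(\cS)$ for the set of $d$-arcs which are alternating faces of members of $\cS$.
\end{definition}

\begin{lemma}\label{lem:tiling}
Let $\cS$ be a tiling.
\begin{enumerate}
\item The segments of members of $\cS$ are the arrows of $\hQ(\cA(\cS))$, and the segments of each member form a prograde cycle.
\item If $X$ is frozen, then it is an alternating face of exactly one member of $\cS$. If $X\in\cA(\cS)$, then for each gap of $X$ there is exactly one member of $\cS$ which has $X$ as an alternating face and misses that gap.
\item We have $|\cA(\cS)|=\binom{n+d-1}{d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments partition the steps of each line. So a $d$-arc $A$ is the head of a segment on the line with fixed part $A\setminus a$ if and only if it is the tail of one. If it is the head of such a segment, then it is the tail of the next segment of the same member, which moves the element after $a$. Going round $A$, we see that $A$ is the tail of a segment on all of its lines or on none. This proves (1). Part (2) follows, because a member with alternating face $X$ misses the gap just before the element which it moves out of $X$.

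For (3), fix an edge $p$. Counting the steps at $p$ gives $|\cS|=\binom{n+d}{d}$. Send each member to its alternating face whose missed gap contains $p$. By (2), this is a bijection onto the union of $\cA(\cS)$ and the family of frozen sets containing both ends of $p$. There are $\binom{m-d-2}{d-1}=\binom{n+d-1}{d-1}$ such frozen sets, and subtraction gives the result.
\end{proof}

The next lemma is contained in the proof of \cite[Lemma~2.10]{ot} together with \cite[Proposition~2.13]{ot}. We include a short argument in the present language.

\begin{lemma}\label{lem:necessary}
A triangulation $\cT$ is a tiling, and $\cA(\cT)=\arcs(\cT)$.
\end{lemma}

\begin{proof}
Let $T\in\cT$. The ends of its $j$th segment are faces of $\cT$, and so are vertices of $\hQ(\cT)$. If $t_j<x<t_{j+1}$, then $F_j\cup x$ intertwines with the face $\{t_j,t_{j+1},t_{j+3},\dots,t_{j+2d-1}\}$ of $T$, and so is not in $\arcs(\cT)$. Hence the segments of $T$ are arrows, and they form a prograde cycle.

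Distinct simplices give distinct cycles, so no step is covered twice. By Theorem~\ref{thm:ot}, the number of simplices equals the number of steps at each edge, so every step is covered. Every arrow is therefore a segment, and every element of $\arcs(\cT)$ is an alternating face.
\end{proof}

\subsection{Quiver description}

We can now state the main theorem of this section.

\begin{theorem}\label{thm:main}
The tilings of $\Z_m$ are precisely the triangulations of $C(m,2d)$. Consequently, a set $\cA$ of $d$-arcs equals $\arcs(\cT)$ for a triangulation $\cT$ if and only if every prograde cycle of $\hQ(\cA)$ has length $2d+1$. The prograde cycles are then in bijection with the $2d$-simplices of $\cT$.
\end{theorem}

Contraction of an edge is a standard operation on triangulations of cyclic polytopes \cite{rambau,rs,ot}, where geometry shows that the result is again a triangulation. For tilings there is no geometry to appeal to, and the next lemma takes its place.

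Let $\cS$ be a tiling with $m\geqslant 2d+3$. Represent the vertices by $0,1,\dots,z$, where $z=m-1$, and let $\cS_0$ be the set of members containing both $0$ and $z$. Call $(G,p)$ an \emph{inner pair} if $G$ is a separated $(d-1)$-subset of $\{2,\dots,m-3\}$, and $p$ is an edge with $1<p<m-2$ which has neither end in $G$. Both $(G\cup0,p)$ and $(G\cup z,p)$ are then steps. Let $N(G,p)$ be the number of these two steps which are covered by members of $\cS_0$.

\begin{lemma}\label{lem:key}
We have $N(G,p)=1$ for every inner pair $(G,p)$.
\end{lemma}

\begin{proof}
Call a step $(F,p)$ \emph{marked} if $F$ contains $0$ or $z$. Its \emph{level} is the number of elements of $F\setminus\{0,z\}$ less than $p$. The level of an inner pair is that of its two steps. List each $T\in\cS_0$ as $0=t_0<\dots<t_{2d}=z$. For $0\leqslant k<d$ we have
\begin{align*}
F_{2k}&=\{t_1,t_3,\dots,t_{2k-1}\}\cup\{t_{2k+2},t_{2k+4},\dots,t_{2d-2}\}\cup z,\\
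F_{2k+1}&=\{t_2,t_4,\dots,t_{2k}\}\cup\{t_{2k+3},t_{2k+5},\dots,t_{2d-1}\}\cup 0 .
\end{align*}
So segments $2k$ and $2k+1$ consist of marked steps of level $k$, and we call them \emph{$k$-segments}. For $k\geqslant1$, each $k$-segment is preceded in its cycle by a $(k-1)$-segment. The remaining segment, number $2d$, is a single unmarked step. It shows that
\begin{equation}\label{eq:both}
\text{$Y\cup z$ and $Y\cup0$ are alternating faces of $T$, for $Y=\{t_1,t_3,\dots,t_{2d-1}\}$.}
\end{equation}

\emph{Step 1: on each level, the average of $N$ is at least one.}
The number of marked steps of level $k$ covered by $\cS_0$ is
\[
\sum_{T\in\cS_0}(t_{2k+2}-t_{2k}).
\]
By Lemma~\ref{lem:tiling}(2), the map $T\mapsto\{t_0,t_2,\dots,t_{2d}\}$ is a bijection from $\cS_0$ to the family of frozen sets containing $0$ and $z$. So this number does not depend on $\cS$.

A marked step $(F,p)$ which does not come from an inner pair is always covered by a member of $\cS_0$. Indeed, if $0\in F$, then $m-2\in F$ or $p=m-\frac32$. In both cases the covering set must have a vertex strictly between $m-2$ and $m$, namely $z$. The case $z\in F$ is symmetric.

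It follows that the sum of $N$ over the inner pairs of level $k$ is the same for all tilings. The fan at $z$ is a tiling by Lemma~\ref{lem:necessary}. For the fan, the simplex covering $(G\cup0,p)$ contains both $0$ and $z$, so $N\geqslant1$ everywhere. This completes Step 1.

We now use induction on the level. Suppose that $N=1$ on all levels below $k$. By Step 1, it is enough to show that $N\leqslant1$ on level $k$.

\emph{Step 2: let $Y=\{y_0<\dots<y_{d-1}\}$ be a separated subset of $\{2,\dots,m-3\}$. If an $l$-segment with $l<k$ ends at $Y\cup0$ or $Y\cup z$, then both of these sets lie in $\cA(\cS)$.}
The last step of this segment belongs to the inner pair $(Y\setminus y_l,\,y_l-\frac12)$. The inner pair $(Y\setminus y_l,\,y_l+\frac12)$ also has level $l$, so one of its steps lies in an $l$-segment. This second segment cannot contain a step of the first pair, since $N=1$ there. Hence it starts at $Y\cup0$ or $Y\cup z$ and moves $y_l$.

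If $l\geqslant1$, its predecessor is an $(l-1)$-segment ending at $Y\cup0$ or $Y\cup z$, and we repeat the argument. If $l=0$, then it is segment $1$ of some $T\in\cS_0$, because segment $0$ moves $0\neq y_0$. Then $Y=\{t_1,t_3,\dots,t_{2d-1}\}$, and \eqref{eq:both} applies.

\emph{Step 3: we have $N\leqslant1$ on level $k$.}
Suppose that $(G,p)$ has level $k$, that $T\in\cS_0$ covers $(G\cup z,p)$, and that $T'\in\cS_0$ covers $(G\cup0,p)$. These steps lie in segment $2k$ of $T$ and segment $2k+1$ of $T'$. Let $x=t_{2k}$ and $x'=t'_{2k+1}$ be the elements moved by these segments, so that $x,x'<p$. By Lemma~\ref{lem:tiling}(1), neither segment passes over an element of $\cA(\cS)$.

If $k=0$, then $x=0<x'$, and $G\cup x'\cup z$ is an alternating face of $T'$ by \eqref{eq:both}. The segment of $T$ passes over it, which is a contradiction.

If $k\geqslant1$, let $g$ be the largest element of $G$ below $p$, so that $g<x$ and $g<x'$. The predecessors of the two segments are $(k-1)$-segments whose moving element arrives at $g$. If $x=x'$, their last steps are the two steps of the inner pair $((G\setminus g)\cup x,\,g-\frac12)$. This contradicts $N=1$ on level $k-1$. If $x\neq x'$, put $Y=G\cup\max(x,x')$. Since $\max(x,x')\geqslant g+2$, this is a separated subset of $\{2,\dots,m-3\}$. One of the two predecessors ends at $Y\cup0$ or $Y\cup z$, so both of these sets lie in $\cA(\cS)$ by Step 2. The segment which moves $\min(x,x')$ passes over one of them, and this is again a contradiction.
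\end{proof}

Write $\overline{X}$ for the image of $X\subseteq\{0,\dots,z\}$ in $\Z_{m-1}$. This identifies $z$ with $0$.

\begin{corollary}\label{cor:contract}
The family $\overline{\cS}=\{\overline{T}\mid T\in\cS\setminus\cS_0\}$ is a tiling of $\Z_{m-1}$.
\end{corollary}

\begin{proof}
Let $(F,p)$ be a step for $\Z_{m-1}$, with $0<p<m-1$. For $T\in\cS\setminus\cS_0$, the set $\overline T$ covers $(F,p)$ exactly when $T$ covers a step $(F',p)$ with $\overline{F'}=F$.

If $0\notin F$, then $F'=F$, and $(F,p)$ is a step for $\Z_m$. It is unmarked and $p\neq m-\frac12$, so the member which covers it is not in $\cS_0$. If $0\in F$, then $(F\setminus0,p)$ is an inner pair, and its two steps are the two possibilities for $(F',p)$. By Lemma~\ref{lem:key}, exactly one of them is covered by a member outside $\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $m$ that $\cA(\cS)$ is non-intertwining for every tiling $\cS$. If $m=2d+2$, then $\cA(\cS)$ has only one element, by Lemma~\ref{lem:tiling}(3).

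Let $m\geqslant2d+3$, and suppose that $X,Y\in\cA(\cS)$ intertwine. After a rotation, we may assume that $0\notin X\cup Y$. By Lemma~\ref{lem:tiling}(2), $X$ is an alternating face of a member $T$ which misses the gap of $X$ containing $0$. Then $T\notin\cS_0$, and $\overline X$ is an alternating face of $\overline T\in\overline\cS$. The same applies to $Y$. The sets $\overline X$ and $\overline Y$ still intertwine, so they are $d$-arcs and lie in $\cA(\overline\cS)$. This contradicts Corollary~\ref{cor:contract} and the induction hypothesis.

By Lemma~\ref{lem:tiling}(3) and Theorem~\ref{thm:ot}, we have $\cA(\cS)=\arcs(\cT)$ for a triangulation $\cT$. Both $\cS$ and $\cT$ are given by the prograde cycles of $\hQ(\cT)$, so $\cS=\cT$. Together with Lemma~\ref{lem:necessary}, this proves the first assertion.

If all prograde cycles of $\hQ(\cA)$ have length $2d+1$, then Lemma~\ref{lem:length} associates a $(2d+1)$-subset with each. The arrows partition the steps, so these subsets form a tiling $\cS$ with $\cA(\cS)=\cA$. The converse and the last assertion follow from Lemmas~\ref{lem:tiling} and~\ref{lem:necessary}.
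\end{proof}

\begin{example}\label{ex:hexagon}
Label the vertices of $C(8,4)$ by $1,\dots,8$. Consider the triangulation from \cite[Example~4.12]{w} whose quiver is the hexagon
\[
135\to136\to137\to147\to157\to357\to135 .
\]
Its ice quiver has ten prograde cycles. The three through $357$ are
\begin{gather*}
357\to457\to467\to346\to356\to357,\\
357\to367\to136\to156\to157\to357,\\
357\to135\to145\to147\to347\to357.
\end{gather*}
They correspond to the simplices $34567$, $13567$ and $13457$.
\end{example}

\section{Recovering a triangulation from its quiver}\label{sec:recover}

In this section we show that the typed quiver $Q(\cT)$ determines $\cT$ up to rotation, without the help of frozen vertices or lengths. We then show that the types cannot be dropped.

\subsection{The quiver near a $d$-arc}\label{sec:local}

Let $A=\{a_0<\dots<a_d\}\in\arcs(\cT)$, and call $(a_i,a_{i+1})$ the $i$th gap, for $i$ modulo $d+1$. Let $\alpha_i$ and $\beta_i$ be the arrows of $\hQ(\cT)$ which enter and leave $A$ by the slot $a_i$. Let $T_i$ be the simplex whose prograde cycle contains $\alpha_i$ and $\beta_{i+1}$. It is the unique simplex of $\cT$ which has $A$ as an alternating face and misses the $i$th gap. Put
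\[
b_i=a_i+\ell(\beta_i),\qquad c_i=a_{i+1}-\ell(\alpha_{i+1}).
\]

\begin{lemma}\label{lem:local}
For $j\neq i$, the vertex $x$ of $T_j$ in the $i$th gap satisfies $b_i\leqslant x\leqslant c_i$. We have $x=b_i$ for $j=i-1$, and $x=c_i$ for $j=i+1$.
\end{lemma}

\begin{proof}
The set $(A\setminus a_i)\cup x$ is a face of $T_j$, and so is a vertex of $\hQ(\cT)$. It lies beyond $A$ on the line of $\beta_i$, so $b_i\leqslant x$. Similarly, $(A\setminus a_{i+1})\cup x$ gives $x\leqslant c_i$. The equalities hold because $\beta_i$ is a segment of $T_{i-1}$ and $\alpha_{i+1}$ is a segment of $T_{i+1}$.
\end{proof}

We call the $i$th gap \emph{tight} if $b_i=c_i$. It fails to be tight exactly when $\alpha_{i+1}\beta_i$ is a retrograde path in the sense of \cite[Definition~4.3]{w}.

\begin{lemma}\label{lem:connected}
If two simplices of $\cT$ share a facet, then they are $T_i$ and $T_j$ for a unique $A\in\arcs(\cT)$ contained in that facet. The quiver $Q(\cT)$ is connected.
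\end{lemma}

\begin{proof}
The union of the two simplices splits into two intertwining $d$-arcs. The two vertices outside the common facet lie on opposite sides of it, so they have the same sign in the affine dependency and lie in the same $d$-arc. The other $d$-arc is the required $A$. It is unique because the union of $T_i$ and $T_j$ meets every gap of $A$.

Any two simplices of $\cT$ are joined by a chain of simplices sharing facets. So it remains to connect two $d$-arcs $A$ and $A'$ in one simplex $T$. As $|T|=2d+1$, they have a common element, and we list both starting from it. Put $e_i=\min(a_i,a'_i)$. The sets $\{e_0,\dots,e_{k-1},a_k,\dots,a_d\}$ for $1\leqslant k\leqslant d+1$ are $d$-arcs in $T$, and consecutive ones are equal or lie on a common line. Hence $A$ is connected to $\{e_0,\dots,e_d\}$ in $Q(\cT)$, and so is $A'$.
\end{proof}

A \emph{backward polygon} in $Q(\cT)$ is a closed path made of $d+2$ non-trivial straight paths, its \emph{sides}, each of which leaves by the slot preceding the one by which the previous side entered. The vertices at which consecutive sides meet are its \emph{corners}. The cycles used in the proof of \cite[Proposition~3.15]{w} are of this form.

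\begin{proposition}\label{prop:polygons}
The interior $(d+1)$-simplices of $\cT$ are in bijection with the backward polygons in $Q(\cT)$. The facets of the simplex are the corners of the polygon.
\end{proposition}

\begin{proof}
Let $W=\{w_0<\dots<w_{d+1}\}$ be an interior simplex. There is a straight path from $W\setminus w_{i+1}$ to $W\setminus w_i$ moving $w_i$ to $w_{i+1}$, and these paths form a backward polygon.

Conversely, index the sides of a backward polygon periodically by $\Z$. There is a decreasing sequence of integers $(y_k)$ such that the $k$th side starts at $\{y_{k+d}<\dots<y_k\}$ and moves $y_k$ forwards to $y_{k+d+1}+m$. We have $y_{k+d+2}=y_k-cm$ for a positive integer $c$. Since $y_{k+d+2}>y_{k+1}-m>y_k-2m$, we get $c=1$. So the corners are the facets of the $(d+2)$-set $\{y_0,\dots,y_{d+1}\}$, and this set is a face of $\cT$ by Theorem~\ref{thm:ot}. The two constructions are mutually inverse.
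\end{proof}

\subsection{Typed quivers}

\begin{theorem}\label{thm:rigid}
Let $\cT$ and $\cT'$ be triangulations of $C(m,2d)$. Every isomorphism of typed quivers $\phi\colon Q(\cT)\to Q(\cT')$ is induced by a rotation of $\Z_m$ taking $\cT$ to $\cT'$.
\end{theorem}

\begin{proof}
For each $A\in\arcs(\cT)$, the isomorphism gives a bijection of slots $\phi_A\colon A\to\phi(A)$, and hence a bijection of gaps. We prove that it preserves the lengths of gaps, by induction on the length. Let $(u,v)=(a_i,a_{i+1})$ be a gap of $A$.

Suppose first that $A\cup w$ is an interior simplex of $\cT$ for some $w$ in this gap. By Proposition~\ref{prop:polygons}, this is equivalent to the existence of a backward polygon with a corner at $A$, entering by $v$ and leaving by $u$. Thus the condition is preserved by $\phi$ and by $\phi^{-1}$. The previous corner of the polygon is $(A\setminus v)\cup w$, where $(u,w)$ is the gap ending at the slot by which the polygon leaves. The next corner is $(A\setminus u)\cup w$, where $(w,v)$ is the gap beginning at the slot by which the polygon enters. The length of $(u,v)$ is the sum of the lengths of these two shorter gaps. The same holds for the image of the polygon, so the induction hypothesis applies.

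Now suppose that there is no such $w$. The set $A\cup b_i$ is a face of $T_{i-1}$, so it cannot be separated. Hence $b_i$ is $u+1$ or $v-1$. There are three cases.
\begin{enumerate}
\item An arrow of $Q(\cT)$ leaves $A$ by $u$. Then $b_i\leqslant v-2$, so $b_i=u+1$. The gap $(u,v)$ is longer by one than the gap $(u+1,v)$ of the head of this arrow.
\item No arrow of $Q(\cT)$ leaves by $u$, but one enters by $v$. Then $b_i=v-1$, and so $c_i=v-1$ by Lemma~\ref{lem:local}. The gap $(u,v)$ is longer by one than the gap $(u,v-1)$ of the tail of this arrow.
\item Neither arrow is present. Then $c_i=v-1$ as before, and $c_i=u+1$ since $\alpha_{i+1}$ has a frozen tail. The gap has length two.
\end{enumerate}
The image gap falls under the same case, and this completes the induction.

So each $\phi_A$ is the restriction of a rotation. If there is an arrow $A\to A'$, then $\phi_A$ and $\phi_{A'}$ agree on the element following the one which moves. Hence the two rotations coincide. As $Q(\cT)$ is connected, a single rotation induces $\phi$.
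\end{proof}

\begin{remark}
Let $d=1$. Two incoming arrows at a vertex use different slots, as do two outgoing arrows. An incoming and an outgoing arrow use different slots exactly when they lie on an oriented $3$-cycle. So the quiver determines the types, and Theorem~\ref{thm:rigid} gives the theorem of Torkildsen \cite{tork}.
\end{remark}

\subsection{Untyped quivers}

\begin{proposition}\label{prop:untyped}
For every $d\geqslant2$ there are two triangulations of a $2d$-dimensional cyclic polytope which are not related by a rotation, but whose quivers are isomorphic as untyped quivers. For $d\geqslant3$ they can be chosen to have cut quivers, and not to be related by a reflection either.
\end{proposition}

\begin{proof}
First let $d=2$ and $m=10$. For even $x$, put
\begin{align*}
C_x&=\{x,x+2,x+4\},& P^+_x&=\{x,x+2,x+5\},\\
N_x&=\{x,x+2,x+6\},& P^-_x&=\{x,x+2,x+7\}.
\end{align*}
The $C_x$ and $N_x$ are the ten triples of even vertices, and no two of them are disjoint. A set intertwining with $P^+_x$ must contain $x+1$. Among the $C_y$, $N_y$ and $P^+_y$, only $P^+_{x-4}$ does so, and $P_x^+$ has no element in its gap $(x-4,x-2)$. By Theorem~\ref{thm:ot}, these fifteen $2$-arcs give a triangulation $\cT^+$. Its mirror image $\cT^-$ has the $P^-_x$ in place of the $P^+_x$. No rotation of $P^-_x$ belongs to $\cT^+$.

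Both quivers have the arrows $N_x\to N_{x+4}$. The remaining arrows form the paths
\[
N_x\to C_{x-2}\to P^+_{x-2}\to N_{x-2}\qquad\text{and}\qquad N_x\to P^-_x\to C_{x-2}\to N_{x-2},
\]
respectively. So the untyped quivers are isomorphic.

Now let $k=d+1\geqslant4$ and $m=3k$. Setting $x(i)=a_i-2i$ identifies $L$ with the set of weakly increasing maps $x\colon\Z\to\Z$ satisfying $x(i+k)=x(i)+k$. The gaps of the corresponding $d$-arc have lengths $x(i+1)-x(i)+2$. Define commuting automorphisms of $L$ by $(\tau x)(i)=x(i)+1$ and $(\rho x)(i)=x(i+1)$, and put $\theta=\tau^{-1}\rho$. Then $\theta^k$ is the identity. Two elements of $L$ give the same $d$-arc exactly when they differ by a power of $\sigma=\tau^2\rho$.

If $D\subseteq L$ is non-empty, bounded above and closed downwards, then $S=D\setminus\tau^{-1}D$ is a slice. We check that its triangulation has quiver $S$. No $x,y\in S$ satisfy $y\geqslant\tau x$. Suppose that $x,y\in S$ and that $\sigma^jy$ is obtained from $x$ by moving one element forwards by $r\geqslant0$. Then $x\leqslant\sigma^jy\leqslant\rho x$. If $j<0$, this gives $y\geqslant\tau^2x$, and if $j>0$, it gives $x\geqslant\tau^2y$. So $j=0$. Thus distinct elements of $S$ give distinct $d$-arcs, and by convexity the arrows between them are those with $r=1$. In particular, the quiver is acyclic, and hence is a cut quiver.

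Define an order-preserving involution $x\mapsto x^*$ of $L$ by
\[
j\leqslant x^*(i)\iff -i\leqslant x(-j).
\]
It satisfies $(\tau x)^*=\rho(x^*)$. The increment $x^*(i+1)-x^*(i)$ is the number of times that $x$ takes the value $-i-1$. Let $s\in L$ be given by $s(0)=0$ and $s(1)=\dots=s(k-1)=2$, and let
\[
D=\{x\in L\mid x\leqslant\theta^rs\text{ for some }r\},\qquad S=D\setminus\tau^{-1}D .
\]
Both $D$ and $D^*$ are invariant under $\theta$. Hence $S^*=D^*\setminus\rho^{-1}D^*=D^*\setminus\tau^{-1}D^*$ is also a slice. The slices $S$ and $S^*$ give triangulations $\cT$ and $\cT^*$ with isomorphic untyped quivers.

The sinks of $S$ are the maximal elements of $D$, so they have the form $\theta^rs$. Their non-zero increments are $2$ and $k-2$, so they have no gap of length three. The sinks of $S^*$ have increments $1$, $k-1$ and $0$. So each has both a gap of length three and a gap of length two. Hence no rotation takes $\cT$ to $\cT^*$.

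Finally, let $u(i)=i+4-k$, so that $\theta u=u$. As $u(k-1)=3$, we have $u\notin D$. Lowering $u(k-1)$ to $2$ gives an element which is at most $s$, and the other lower covers of $u$ are its images under powers of $\theta$. So $u$ is minimal in $L\setminus D$, and $\tau^{-1}u$ is a source of $S$ whose gaps all have length three. A reflection reverses arrows. If it took $\cT$ to $\cT^*$, then $S^*$ would have a sink whose gaps all have length three, and we have seen that it does not.
\end{proof}

\section{A rule for mutation}\label{sec:mut}

In this section we define mutation for a class of abstract typed quivers and show that it computes bistellar flips. We then count the mutable arcs in dimension four.

\subsection{General triangulations}

Call a finite complete typed quiver a \emph{$d$-quiver} if all of its prograde cycles have length $2d+1$.

\begin{definition}\label{def:mutation}
Let $A$ be an unfrozen vertex of a $d$-quiver $Q$ through which no prograde cycle passes twice. Let $\alpha_i$ and $\beta_i$ enter and leave $A$ by the $i$th slot. The prograde cycle containing $\alpha_i$ and $\beta_{i+1}$ has the form
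\[
\beta_{i+1}\,P_i\,\gamma_i\,P'_i\,\alpha_i,
\]
where $P_i$ and $P_i'$ are paths of $d-1$ arrows and $\gamma_i$ is the arrow \emph{opposite} $A$. The \emph{mutation} $\mu_AQ$ is obtained as follows.
\begin{enumerate}
\item Replace each path $\alpha_i\beta_i$ by a single arrow $[\alpha_i\beta_i]$, and delete $A$.
\item Add a vertex $A^*$, and replace each $\gamma_i$ by a path $\alpha_i^*\beta_i^*$ passing through the $i$th slot of $A^*$.
\end{enumerate}
At all other vertices, the new arrows take over the slots of the arrows which they replace.
\end{definition}

\begin{lemma}
The typed quiver $\mu_AQ$ is a $d$-quiver, and $\mu_{A^*}\mu_AQ\cong Q$.
\end{lemma}

\begin{proof}
The prograde cycles which avoid $A$ are unchanged. The others are replaced by the cycles
\[
\beta_i^*\,P_i'\,[\alpha_i\beta_i]\,P_{i-1}\,\alpha^*_{i-1}.
\]
These have length $2d+1$ and pass through $A^*$ once. The arrows opposite $A^*$ are the $[\alpha_i\beta_i]$, so mutation at $A^*$ undoes both operations.
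\end{proof}

For $d=1$ this is Fomin--Zelevinsky mutation, with arrows between frozen vertices retained. The arrows at $A$ are reversed, two composite arrows are added, and the other two composites cancel against $\gamma_0$ and $\gamma_1$.

The alternating faces of a simplex are distinct, so $\mu_A\hQ(\cT)$ is defined for every $A\in\arcs(\cT)$. In the following theorem, the equivalence of (1) and (2) is the criterion of \cite[Theorem~4.10]{w} in another form. We reprove it along the way.

\begin{theorem}\label{thm:mutation}
Let $\cT$ be a triangulation of $C(m,2d)$ and let $A\in\arcs(\cT)$. The following are equivalent.
\begin{enumerate}
\item The $d$-arc $A$ is mutable.
\item The lengths of the $2d+2$ arrows of $\hQ(\cT)$ at $A$ add up to $m$.
\item For some triangulation $\cT'$, there is an isomorphism of typed quivers $\mu_A\hQ(\cT)\to\hQ(\cT')$ which fixes the frozen vertices.
\end{enumerate}
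In this case $\cT'$ is the bistellar flip of $\cT$ at $A$, and the new arrows have lengths
\[
\ell([\alpha_i\beta_i])=\ell(\alpha_i)+\ell(\beta_i),\qquad \ell(\alpha_i^*)=\ell(\beta_i),\qquad \ell(\beta_i^*)=\ell(\alpha_{i+1}).
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:local}. The lengths at $A$ add up to $m-\sum_i(c_i-b_i)$. By Lemma~\ref{lem:local}, condition (2) therefore says that every gap of $A$ is tight. If so, then $T_j=(A\cup B)\setminus b_j$ for all $j$, where $B=\{b_0,\dots,b_d\}$, and $A$ is mutable. Conversely, if $A$ can be flipped to $B$, then the simplices $(A\cup B)\setminus b$ are the $T_j$. So $T_{i-1}$ and $T_{i+1}$ have the same vertex in the $i$th gap, and this gap is tight.

Whether or not $A$ is mutable, $\gamma_i$ is the segment of $T_i$ which moves $a_i$ to $a_{i+1}$, and its fixed part is $T_i\setminus A$.

Suppose that (1) holds, and let $\cT'$ be the flip. Then $\hQ(\cT')$ is obtained from $\hQ(\cT)$ by removing $A$ from its $d+1$ lines and inserting $B$ into its $d+1$ lines. The removal is the first operation in Definition~\ref{def:mutation}. The arrow $\gamma_i$ has fixed part $B\setminus b_i$, and $a_i<b_i<a_{i+1}$, so $\gamma_i$ is the arrow into which the slot $b_i$ of $B$ is inserted. This is the second operation. Hence (3) holds. The formulae follow from $\ell(\alpha_i^*)=b_i-a_i$ and $\ell(\beta_i^*)=a_{i+1}-b_i$.

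Suppose that (3) holds, and let $B$ be the image of $A^*$. A line is determined by the frozen vertex at which it begins. The maximal straight path containing $\alpha_i^*$ begins at the same frozen vertex as the line of $\gamma_i$. So $B$ lies on that line, and contains $T_i\setminus A$, for every $i$. Hence $B$ meets each of the $d+1$ gaps of $A$, and so has exactly one element in each. The $T_i$ are therefore the simplices $(A\cup B)\setminus b$ for $b\in B$, and $A$ is mutable.

Finally, a $d$-arc is the union of the fixed parts of its lines. So an isomorphism of ice quivers which fixes the frozen vertices fixes every vertex, and $\cT'$ is unique.
\end{proof}

By Theorem~\ref{thm:rigid}, the typed quiver $Q(\cT)$ determines $\hQ(\cT)$ and its lengths. So Theorem~\ref{thm:mutation} is also a rule for mutating $Q(\cT)$. It has the rules of \cite{io} and \cite[Proposition~4.16]{w} for cut quivers as special cases. Combining it with Theorem~\ref{thm:rigid} and the connectivity of the flip graph gives the following.

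\begin{corollary}
The ice quivers of triangulations of $C(m,2d)$ form a single class under mutation at mutable vertices. The isomorphism classes of typed quivers in this class are in bijection with the triangulations up to rotation.
\end{corollary}

\begin{example}\label{ex:norule}
In Example~\ref{ex:hexagon}, the arrows opposite $357$ are $467\to346$, $136\to156$ and $145\to147$. Mutation subdivides all three at a new vertex $146$. The composite arrows are $157\to457$, $347\to367$ and $356\to135$, and each has a frozen end. So the unfrozen part loses the path $157\to357\to135$ and gains the path $136\to146\to147$, becoming acyclic. On the other hand, the flip at $136$ introduces $257$ and gives another hexagon,
\[
135\to137\to147\to157\to257\to357\to135 .
\]
The maximal retrograde paths of the original hexagon are
\[
357\to135\to136,\qquad 136\to137\to147,\qquad 147\to157\to357 .
\]
Turning the hexagon by two arrows permutes these paths and takes $357$ to $136$. Yet the flips at these two vertices give non-isomorphic quivers. Hence no mutation rule can depend only on the untyped quiver $Q(\cT)$ and its retrograde paths.
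\end{example}

\subsection{Counting mutable arcs}

A regular triangulation of $C(m,\delta)$ has at least $m-\delta-1$ bistellar flips, since this is the dimension of the secondary polytope. Rambau and Santos \cite{rs} found triangulations of $C(11,5)$ with fewer. We show that this cannot happen in dimension four. The proof is a double count, in the spirit of the arguments of \cite{dsu} in lower dimensions.

\begin{corollary}\label{cor:flips}
Every triangulation of $C(m,4)$ has at least $m-5$ bistellar flips. A fan has exactly $m-5$.
\end{corollary}

\begin{proof}
Here $d=2$ and $n=m-5$. By Lemma~\ref{lem:local}, the $i$th gap of a $2$-arc is tight exactly when $T_{i-1}$ and $T_{i+1}$ share a facet. By Lemma~\ref{lem:connected}, the tight gaps of all the $2$-arcs are therefore in bijection with the pairs of simplices sharing a facet. There are $\binom{n+2}{2}$ simplices, and $C(m,4)$ has $m(m-3)/2$ facets. So the number of these pairs is
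\[
\frac12\left(5\binom{n+2}{2}-\frac{(n+5)(n+2)}{2}\right)=n(n+2).
\]
There are $\binom{n+1}{2}$ arcs, so exactly $3\binom{n+1}{2}-n(n+2)=\binom n2$ gaps are not tight. An arc is mutable when all of its gaps are tight. Hence at least $\binom{n+1}{2}-\binom n2=n$ arcs are mutable.

In the fan at $0$, every $2$-arc contains $0$. The two arrows in the slot $0$ therefore lead to the ends of their line. By Lemma~\ref{lem:local}, the two gaps next to $0$ are then tight. So no arc has more than one gap which is not tight, and equality holds.
\end{proof}

\end{document}
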